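\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pr}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{Proper subgroups obstructing zero-sum cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Gamma$ be a finite group of order $k\geq 2$. Sivashankar conjectured that every strongly connected digraph with all indegrees and outdegrees at least $k+1$ has a zero-sum cycle under every $\Gamma$-labelling of its arcs. For $k=2$ this is Thomassen's even cycle theorem. We show that the conjecture fails for every group of composite order, and that no lower bound on the degrees or on the arc-connectivity repairs it. Labels are not needed for this failure: for each composite $k$ there are oriented graphs of arbitrarily large arc-connectivity without a cycle of length divisible by $k$. For groups of prime order we prove the conjecture for all symmetric digraphs and for all digraphs with an absorbing vertex.
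\end{abstract}

\tableofcontents

\section{Introduction}

Let $D$ be a finite digraph without loops or parallel arcs; two opposite arcs are allowed. Paths and cycles are directed and do not repeat vertices, and two opposite arcs form a cycle of length two. A \emph{$\Gamma$-labelling} of $D$, for a finite group $\Gamma$, is a map $w$ from the arcs of $D$ to $\Gamma$. The \emph{value} of a path or a cycle is the product of its labels in the order of traversal. A cycle is \emph{zero-sum} if its value is the identity. This does not depend on the starting vertex, since a change of that vertex conjugates the value.

Thomassen \cite{T1} showed that large outdegrees alone do not force a zero-sum cycle, even for $\Gamma=\Z/2\Z$. He later proved that, for this group, one exists whenever $D$ is strongly connected and all indegrees and outdegrees are at least three \cite{T2}. The following extension to all finite groups is Conjecture 7.1 of \cite{Siv}.

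\medskip
\noindent{\bf Sivashankar's conjecture.} {\it Let $|\Gamma|=k\geq 2$. If $D$ is strongly connected and all its indegrees and outdegrees are at least $k+1$, then every $\Gamma$-labelling of $D$ has a zero-sum cycle.}
\medskip

\noindent The bound $k+1$ cannot be lowered for cyclic groups \cite[Proposition 6.2]{Siv}. Positive results are known when the degrees are comparable with each other: see Alon and Linial \cite{AL} for lengths of cycles, and \cite{Siv} for arbitrary finite groups. Complete digraphs were studied by Alon and Krivelevich \cite{AK} and by M\'esz\'aros and Steiner \cite{MS}. Campbell, Gollin, Hendrey and Steiner \cite{CGHS} showed that the complete digraph on $k+1$ vertices suffices when $k$ is odd.

We consider the conjecture together with two weaker forms of it.

\begin{prob}\label{problem}
Let $\Gamma$ be a finite group of order $k\geq 2$.
\begin{itemize}
\item Does the conjecture hold for $\Gamma$ if $k+1$ is replaced by a sufficiently large number?
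\item Does every strongly connected digraph with sufficiently large indegrees and outdegrees at least have a cycle of length divisible by $k$?
\end{itemize}
\end{prob}

Two lemmas in Sect.~2 explain the role of subgroups. A non-trivial proper subgroup $H$ allows one to keep the value of a cycle outside $H$, however many labels from $H$ the cycle collects (Lemma \ref{subgroup}). If there is no such subgroup, then no non-empty proper subset of $\Gamma$ is stable under a non-trivial translation, and this forces sets of values of paths to grow (Lemma \ref{growth}).

In Sect.~3 we construct the digraphs to which the first lemma applies. They are built from a tree with arcs from its leaves to their ancestors. Digraphs of this kind are known from \cite{T1} and \cite{DMMS}. What we add is a way of joining such a digraph to its reverse so that all degrees become large and every new cycle is detected modulo $H$.

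Sect.~4 applies the second lemma. The idea of enlarging sets of values of paths comes from the work on complete digraphs \cite{AK, MS, CGHS}. Induction on graphs with two roots is a standard method for cycles in undirected graphs (e.g., \cite{Fan}).

A digraph is \emph{oriented} if it has no opposite arcs, and \emph{symmetric} if every arc has an opposite arc. We call a vertex \emph{absorbing} if it receives an arc from every other vertex. Our main results, proved in Sect.~5, are as follows.

\begin{thm}\label{main}
Let $\Gamma$ be a finite group of order $k\geq2$.
\begin{itemize}
\item[(i)] If $k$ is composite, then for every $d\geq 2$ there is a $d$-arc-connected oriented graph with a $\Gamma$-labelling that has no zero-sum cycle. In particular Sivashankar's conjecture is false for $\Gamma$.
\item[(ii)] If $k$ is prime, then the conjecture holds for $\Gamma$ on all symmetric digraphs and on all digraphs with an absorbing vertex.
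\end{itemize}
\end{thm}

A $d$-arc-connected digraph is strongly connected and has all indegrees and outdegrees at least $d$. So the first part of Problem \ref{problem} has a negative answer for every composite $k$. The same is true of the second part.

\begin{thm}\label{lengths}
Let $m$ be a divisor of $k$ with $1<m<k$. For every $d\geq2$ there is a strongly $(m-1)$-connected and $d$-arc-connected oriented graph which has no cycle of length divisible by $k$, but has a cycle of length divisible by $p$ for each prime $p\leq d$.
\end{thm}

Thus the conjecture can survive only for groups of prime order. We do not decide it for groups of odd prime order on arbitrary digraphs.

The vertex set of $D$ is denoted by $V(D)$, and the subdigraph induced on $R\subseteq V(D)$ by $D[R]$. We write $d^-_R(y)$ for the number of in-neighbours of $y$ in $R$. A digraph with at least two vertices is \emph{$d$-arc-connected} if it stays strongly connected after the deletion of fewer than $d$ arcs. It is \emph{strongly $s$-connected} if it has more than $s$ vertices and stays strongly connected after the deletion of fewer than $s$ vertices. The groups $\Z/m\Z$ are written additively.

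\section{Preliminaries}

\begin{lem}\label{subgroup}
Let $z$ be a vertex of $D$ and $B$ a set of arcs of $D-z$ such that every cycle of $D-z$ contains exactly one arc of $B$. If $|\Gamma|$ is composite, then $D$ has a $\Gamma$-labelling without a zero-sum cycle.
\end{lem}

\begin{proof}
Choose $h\in\Gamma$ of prime order. The subgroup $H=\langle h\rangle$ is proper, so there is an element $g\in\Gamma\setminus H$. Label the arcs of $B$ by $h$, the arcs leaving $z$ by $g$, and all other arcs by $1$. A cycle avoiding $z$ has value $h\neq1$. A cycle through $z$, read from $z$, has its value in the coset $gH$, which does not contain $1$.
\end{proof}

\begin{lem}\label{growth}
Let $p$ be a prime, $w$ a $\Z/p\Z$-labelling of $D$, and $R$ a set of vertices such that $D[R]$ has no zero-sum cycle. Let $S(y)$ $(y\in R)$ be proper subsets of $\Z/p\Z$, not all empty. Then there is a vertex $x\in R$ such that $S(x)\neq\emptyset$ and
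\begin{equation}\label{gain}
\bigl|S(y)\cup\bigl(S(x)+w(x,y)\bigr)\bigr|\geq |S(y)|+1
\end{equation}
for every arc $x\to y$ of $D[R]$.
\end{lem}

\begin{proof}
Suppose not. Then each $x\in R$ with $S(x)\neq\emptyset$ has an out-neighbour $y\in R$ with $S(x)+w(x,y)\subseteq S(y)$, and in particular $S(y)\neq\emptyset$. Following such arcs we find a cycle of $D[R]$. Let $\sigma$ be its value and $x$ one of its vertices. The inclusions along the cycle give $S(x)+\sigma\subseteq S(x)$. By hypothesis $\sigma\neq0$, so $\sigma$ generates $\Z/p\Z$. Hence $S(x)=\Z/p\Z$, a contradiction.
\end{proof}

\section{Digraphs with few hubs}

In this section we fix integers $d\geq2$, $1\leq s\leq d$ and $k\geq1$, and a positive divisor $m$ of $k$. The case $k=m=1$ is allowed. Put
\[
n:=(d+1)k+m-1 .
\]
Then
\begin{equation}\label{n}
n+1\equiv m \pmod k,\qquad n\geq (d-1)k+2,\qquad n\geq m .
\end{equation}

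\begin{df}
Let $P$ be the following digraph. Its vertices are the words $x$ of length $|x|\leq n$ in the letters $1,\dots,d$, including the empty word. The words of length $n$ are called \emph{leaves}. The arcs are of two kinds:
\begin{itemize}
\item the \emph{tree arcs} $x\to xi$, for $|x|<n$ and $1\leq i\leq d$;
\item the \emph{back arcs}, from each leaf to its prefixes of lengths $0,k,\dots,(d-1)k$.
\end{itemize}
Let $P'$ be a disjoint copy of $P$ with all arcs reversed, and let $x'$ denote the copy of $x$. The terms leaf and back arc are used for $P'$ as well.
\end{df}

\begin{lem}\label{tree}
The digraph $P$ has the following properties.
\begin{itemize}
\item[(i)] It is strongly connected and every vertex has outdegree $d$.
\item[(ii)] Every cycle contains exactly one back arc. Its length is at least three and is congruent to $m$ modulo $k$.
\end{itemize}
\end{lem}

\begin{proof}
(i): Every word reaches a leaf, every leaf has an arc to the empty word, and the empty word reaches every word. The outdegrees are clear from the definition.

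(ii): Let $v$ be a shortest word on a cycle. It is not a leaf, because the out-neighbours of a leaf are shorter than the leaf. From $v$ the cycle follows tree arcs to a leaf $y$ and then takes a back arc to a prefix $a$ of $y$. Since $|a|\geq|v|$, the word $a$ lies on the path from $v$ to $y$ that has just been traversed. A cycle does not repeat vertices, so $a=v$. Thus the cycle has one back arc, and its length is $n+1-jk$ with $0\leq j\leq d-1$. The assertion follows from (\ref{n}).
\end{proof}

\begin{df}
Let $Z$ be a set of $s$ new vertices, called \emph{hubs}. The digraph $D(d,s,k,m)$ is obtained from the disjoint union of $P$, $P'$ and $Z$ by adding the arcs
\begin{itemize}
\item $x'\to y$, for all words $x,y$ with $|x|+|y|\equiv0\pmod m$;
\item $y\to z$ and $z\to y'$, for every leaf $y$ of $P$ and every hub $z$.
\end{itemize}
\end{df}

The involution $\iota$ which exchanges each $x$ with $x'$ and fixes the hubs is an isomorphism from $D(d,s,k,m)$ to its reverse.

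\begin{pr}\label{connectivity}
The digraph $D(d,s,k,m)$ is $d$-arc-connected and strongly $s$-connected.
\end{pr}

\begin{proof}
Let $z$ be a hub and $v\neq z$ a vertex. We claim that there are $d$ paths from $v$ to $z$, no two of which share an inner vertex or an arc. To \emph{descend} from a word will mean to follow tree arcs from it to a leaf, possibly using no arc, and then to take the arc to $z$. Descents from words of which none is a prefix of another meet only in $z$. There are four cases.
\begin{itemize}
\item If $v$ is a vertex of $P$ other than a leaf, go to $v1,\dots,vd$ and descend.
\item If $v$ is a leaf of $P$, use its $d$ back arcs. From each prefix $a$ so reached, go to a word $ai$ which is not a prefix of $v$, and descend. None of these $d$ words is a prefix of another, and the descents contain no prefix of $v$.
\item If $v=x'$, choose $e\in\{1,\dots,m\}$ with $e+|x|\equiv0\pmod m$. As $e\leq n$, there are $d$ distinct words of length $e$. Go to these and descend.
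\item If $v$ is a hub, go to $d$ distinct leaves of $P'$. From them go to $d$ distinct words of length $e$, where $1\leq e\leq m$ and $e+n\equiv0\pmod m$, and descend.
\end{itemize}
This proves the claim. Applying $\iota$, we also obtain $d$ such paths from $z$ to any $v\neq z$.

Now delete fewer than $d$ arcs, or fewer than $s$ vertices. Some hub $z$ remains. Since $s\leq d$, every other remaining vertex keeps a path to $z$ and a path from $z$. So the remaining digraph is strongly connected.
\end{proof}

\begin{pr}\label{cycles}
Let $C$ be a cycle of $D(d,s,k,m)$ of length $\ell$ which contains exactly $j$ hubs.
\begin{itemize}
\item[(i)] If $j=0$, then $C$ contains exactly one back arc and $\ell\equiv m\pmod k$.
\item[(ii)] In all cases $\ell\equiv j\pmod m$ and $\ell\geq3$.
\end{itemize}
In particular $D(d,s,k,m)$ is an oriented graph.
\end{pr}

\begin{proof}
(i): There is no arc from $P$ to $P'$. Hence $C$ lies in $P$ or in $P'$, and Lemma \ref{tree} applies.

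(ii): Define a map $\lambda$ from the vertices to $\Z/m\Z$ by
\[
\lambda(x)=|x|,\qquad \lambda(x')=-1-|x|,\qquad \lambda(z)=0\quad(z\in Z).
\]
We have $k\equiv0$ and $n\equiv-1$ modulo $m$. So $\lambda$ increases by $1$ along each arc of $P$, and hence along each arc of $P'$. Along an arc $x'\to y$ it increases by $|y|+|x|+1\equiv1$, and along an arc entering a hub by $-n\equiv1$. Along an arc leaving a hub it increases by $-1-n\equiv0$. Summing over $C$ gives $\ell-j\equiv0\pmod m$.

Finally, a cycle through a hub meets both $P'$ and $P$, so its length is at least three. For the other cycles this was shown in Lemma \ref{tree}.
\end{proof}

\section{Digraphs with labellings of prime order}

Throughout this section $p$ is a prime and $w$ is a $\Z/p\Z$-labelling of $D$.

\begin{pr}\label{paths}
Let $U\subseteq V(D)$ be non-empty and let $\rho\in V(D)\setminus U$. Suppose that
\begin{itemize}
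\item[(a)] every vertex of $U$ can be reached from $\rho$ in $D[U\cup\{\rho\}]$;
\item[(b)] $d^-_{U\cup\{\rho\}}(y)\geq p$ for every $y\in U$.
\end{itemize}
Then $D[U]$ has a zero-sum cycle, or there is a vertex $y\in U$ such that the paths from $\rho$ to $y$ in $D[U\cup\{\rho\}]$ take all $p$ values.
\end{pr}

\begin{proof}
We may assume that $V(D)=U\cup\{\rho\}$. Suppose that neither alternative holds. For $R\subseteq U$ and $y\in R$, let $S_R(y)$ be the set of values of the paths from $\rho$ to $y$ with no inner vertex in $R$. It is a proper subset of $\Z/p\Z$. By (b), the set $R=U$ satisfies
\begin{equation}\label{good}
d^-_R(y)+|S_R(y)|\geq p\qquad(y\in R).
\end{equation}
Choose a minimal non-empty set $R$ satisfying (\ref{good}). Then $|R|\geq2$, since the sets $S_R(y)$ are proper. By (a) they are not all empty.

Let $x\in R$ be given by Lemma \ref{growth} and put $R_1:=R\setminus\{x\}$. For $y\in R_1$ the set $S_{R_1}(y)$ contains $S_R(y)$. If $x\to y$ is an arc, it also contains $S_R(x)+w(x,y)$. By (\ref{gain}), each vertex which loses the in-neighbour $x$ gains a value. So $R_1$ satisfies (\ref{good}), contrary to the choice of $R$.
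\end{proof}

\begin{cor}\label{return}
Suppose, in addition to (a) and (b) of Proposition \ref{paths}, that
\begin{itemize}
\item[(c)] every vertex of $U$ has a path to $\rho$ in $D$ with no inner vertex in $U$.
\end{itemize}
Then $D$ has a zero-sum cycle.
\end{cor}

\begin{proof}
We may assume that the second alternative of Proposition \ref{paths} holds for some $y$. Take a path from $y$ to $\rho$ as in (c), of value $\sigma$ say. Together with a path of value $-\sigma$ from $\rho$ to $y$ in $D[U\cup\{\rho\}]$, it forms a zero-sum cycle.
\end{proof}

In a symmetric digraph the returning path need not be prescribed, because it can be built while the sets of values grow. We use the words neighbour, degree, connected and component for the underlying undirected graph.

\begin{df}\label{admissible}
Let $D$ be symmetric. Let $Q$ be a path of positive length from a vertex $t$ to a vertex $\rho$, and let $R$ be a non-empty set of vertices disjoint from $Q$. For $y\in R$, let $S_{R,Q}(y)$ be the set of values of the paths from $\rho$ to $y$ with no inner vertex in $R\cup V(Q)$. The pair $(R,Q)$ is \emph{admissible} if $D[R]$ is connected, $t$ has a neighbour in $R$, and
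\begin{equation}\label{adm}
d^-_{R\cup\{t\}}(y)+|S_{R,Q}(y)|\geq p+1\qquad(y\in R).
\end{equation}
\end{df}

\begin{lem}\label{pair}
If a symmetric digraph $D$ has an admissible pair, then it has a zero-sum cycle.
\end{lem}

\begin{proof}
Suppose that there is no zero-sum cycle, and choose an admissible pair $(R,Q)$ with $|R|$ minimal. Keep the notation of Definition \ref{admissible} and write $S=S_{R,Q}$.

Each $y\in R$ has a path to $t$ in $D[R\cup\{t\}]$. This path, followed by $Q$, completes each path counted in $S(y)$ to a cycle. Hence $S(y)\neq\Z/p\Z$. By (\ref{adm}) it follows that $|R|\geq2$. Since $D[R]$ is connected, for any $x\in R$ each component of $D[R\setminus\{x\}]$ contains a neighbour of $x$.

We first show that the sets $S(y)$ are not all empty. Suppose that they are. Choose a neighbour $x\in R$ of $t$ and the vertex set $R_1$ of a component of $D[R\setminus\{x\}]$. Let $Q_1$ be the arc $x\to t$. If $y\in R_1$ is a neighbour of $t$, then $w(t,y)\in S_{R_1,Q_1}(y)$. Therefore
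\[
d^-_{R_1\cup\{x\}}(y)+|S_{R_1,Q_1}(y)|\geq d^-_{R\cup\{t\}}(y)\geq p+1\qquad(y\in R_1).
\]
So $(R_1,Q_1)$ is admissible, contrary to minimality.

We can now choose $x\in R$ by Lemma \ref{growth}. There are two cases.

\emph{Case 1: $t$ has a neighbour in $R\setminus\{x\}$.} Let $R_1$ be the vertex set of a component of $D[R\setminus\{x\}]$ containing such a neighbour, and let $y\in R_1$. All neighbours of $y$ in $R\cup\{t\}$, except possibly $x$, lie in $R_1\cup\{t\}$. The set $S_{R_1,Q}(y)$ contains $S(y)$. If $y$ is a neighbour of $x$, it also contains $S(x)+w(x,y)$. By (\ref{gain}), the pair $(R_1,Q)$ is admissible.

\emph{Case 2: $x$ is the only neighbour of $t$ in $R$.} Let $R_1$ be the vertex set of any component of $D[R\setminus\{x\}]$, and let $Q_1$ be the arc $x\to t$ followed by $Q$. A vertex $y\in R_1$ is not a neighbour of $t$, so
\[
d^-_{R_1\cup\{x\}}(y)=d^-_{R\cup\{t\}}(y).
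\]
Moreover $R_1\cup V(Q_1)\subseteq R\cup V(Q)$, which gives $S_{R_1,Q_1}(y)\supseteq S(y)$. Hence $(R_1,Q_1)$ is admissible.

Both cases contradict the minimality of $|R|$.
\end{proof}

\begin{thm}\label{symmetric}
If $D$ is symmetric and has minimum degree at least $p+1$, then every $\Z/p\Z$-labelling of $D$ has a zero-sum cycle.
\end{thm}

\begin{proof}
We may assume that $D$ is connected. Delete two adjacent vertices and let $R$ be the vertex set of a component of what remains. One of the deleted vertices has a neighbour in $R$; call it $t$, and call the other $\rho$. Let $Q$ be the arc $t\to\rho$. All neighbours of a vertex $y\in R$ lie in $R\cup\{t,\rho\}$. If $\rho$ is one of them, then $w(\rho,y)\in S_{R,Q}(y)$. Thus $(R,Q)$ is admissible, and Lemma \ref{pair} applies.
\end{proof}

\section{Degree conditions forcing zero-sum cycles}

\begin{exam}
The oriented graph $D(5,1,1,1)$ has $2(1+5+\dots+5^6)+1=39063$ vertices. It is strongly connected, and all its indegrees and outdegrees are at least five. Label the back arcs by $2\in\Z/4\Z$, the arcs leaving the hub by $1$, and the other arcs by $0$. By Proposition \ref{cycles}, a cycle avoiding the hub has value $2$. A cycle through the hub has value $1$ or $3$. This is an explicit counterexample to the conjecture for $\Z/4\Z$.
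\end{exam}

\begin{exam}\label{complete}
Consider the complete digraph on $\{1,\dots,p\}$. Label $i\to j$ by $0\in\Z/p\Z$ if $i<j$, and by $1$ if $i>j$. Every cycle has between $1$ and $p-1$ arcs labelled $1$, so none is zero-sum. This well-known labelling (e.g., \cite{MS}) shows that the bound in condition (ii) below is optimal.
\end{exam}

\begin{thm}\label{equivalence}
For a non-trivial finite group $\Gamma$ the following conditions are equivalent.
\begin{itemize}
\item[(i)] The order of $\Gamma$ is prime.
\item[(ii)] Every strongly connected digraph with an absorbing vertex and minimum indegree at least $|\Gamma|$ has a zero-sum cycle under every $\Gamma$-labelling.
\item[(iii)] For some $d$, every strongly connected digraph with an absorbing vertex and minimum indegree at least $d$ has a zero-sum cycle under every $\Gamma$-labelling.
\end{itemize}
\end{thm}

\begin{proof}
(i) $\Rightarrow$ (ii): Apply Corollary \ref{return} with $\rho$ the absorbing vertex and $U$ the set of all other vertices.

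(ii) $\Rightarrow$ (iii): This is clear.

(iii) $\Rightarrow$ (i): We may assume that $d\geq2$. Take the digraph $P'$ of Sect.~3 with $k=m=1$. Add a vertex $z$, an arc from every vertex of $P'$ to $z$, and one arc from $z$ to $P'$. By Lemma \ref{tree}, the result is strongly connected and has minimum indegree at least $d$, and each cycle avoiding $z$ has exactly one back arc. If $|\Gamma|$ were composite, Lemma \ref{subgroup} would contradict (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(i): By Propositions \ref{connectivity} and \ref{cycles}, the digraph $D(d,1,1,1)$ is a $d$-arc-connected oriented graph, and each cycle avoiding its unique hub has exactly one back arc. Lemma \ref{subgroup} gives the required labelling. For $d=k+1$ this contradicts the conjecture.

(ii): This follows from Theorems \ref{symmetric} and \ref{equivalence}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lengths}]
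Enlarging $d$ only strengthens the assertion, so we may assume that $d\geq m-1$. Put $D:=D(d,m-1,k,m)$. By Propositions \ref{connectivity} and \ref{cycles}, it is an oriented graph with the stated connectivity.

Consider a cycle of length $\ell$ containing $j$ hubs. If $j=0$, then $\ell\equiv m\not\equiv0\pmod k$. Otherwise $1\leq j\leq m-1$ and $\ell\equiv j\pmod m$, so $\ell$ is not even divisible by $m$. In both cases $k$ does not divide $\ell$.

Now let $p\leq d$ be a prime and label every arc by $1\in\Z/p\Z$. Let $\rho$ be a hub and put $U:=V(P')$. Conditions (a) and (b) of Proposition \ref{paths} hold by Lemma \ref{tree} (i), since $\rho$ has arcs to $P'$. Every vertex of $P'$ has an arc to $P$, and every vertex of $P$ reaches $\rho$ through a leaf. So condition (c) holds as well. Corollary \ref{return} gives a zero-sum cycle, that is, a cycle of length divisible by $p$.
\end{proof}

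\end{document}
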